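\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that three serial symmetric exchanges exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotlar proved that, in a matroid of rank at least 3, some three elements of a basis can be exchanged symmetrically, one at a time, with three elements of any disjoint basis. A short proof is given, which uses only the classical multiple exchange theorem. As a by-product, the full serial symmetric exchange in rank 5 is shortened from Kotlar's six steps to five, without the computer search on which the known proof of this bound relies.
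\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a matroid of rank $r(M)$ with dual $M^*$. We write $A+x$ and $A-x$ for adding and removing one element, and $C(x,A)$ for the fundamental circuit of $x$ with respect to a basis $A$. Other standard terms follow Oxley~\cite{Oxley}.

A \emph{symmetric exchange} swaps an element of one basis with an element of another so that both sets remain bases. A \emph{serial symmetric exchange of length $k$} is a succession of $k$ such swaps. It is \emph{full} if it interchanges the two bases. The following question goes back to Gabow~\cite{Gabow}.

\medskip
\noindent\textbf{Gabow's Problem:} Do every two disjoint bases of a matroid $M$ admit a full serial symmetric exchange of length $r(M)$?
\medskip

The answer is positive for sparse paving matroids~\cite{Bonin} and for regular matroids~\cite{BMS}, among others. Little is known for arbitrary matroids. Greene and Magnanti~\cite{GM} and Kotlar and Ziv~\cite{KZ} showed that any two elements of one basis can be exchanged serially with two elements of the other, and the latter authors deduced the case of rank 4. Kotlar~\cite{Kotlar} then proved that \emph{some} three elements can be exchanged serially, and obtained a full exchange of length at most 6 in rank 5. McGuinness~\cite{McG} showed that in a binary matroid the three elements may be prescribed. Oki and Schwarcz~\cite{OS} review these results and list the existence of four such exchanges as open. Gabow's problem in rank 5 was settled with a SAT solver by Garamv\"olgyi, Mizutani, Oki, Schwarcz and Yamaguchi~\cite{GMOSY}, the exceptional matroid $R_{10}$ being covered by~\cite{BMS}.

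The purpose of this note is to give a short proof of Kotlar's three-exchange theorem. The original proof, the only one we know for general matroids, starts from the two-element and rank 4 theorems of~\cite{KZ}. It performs two exchanges and, if no third is available, repairs them through a long case analysis of fundamental circuits. Here we start from two triples that can be exchanged all at once. If an element of one triple is parallel to an element of the other in one of two rank 3 minors, the problem reduces to pairs. If not, counting shows that the triples can be exchanged one element at a time. No result of \cite{Kotlar} or \cite{KZ} is assumed.

We fix some terminology. Throughout, $A$ and $B$ are disjoint bases, and we restrict $M$ to $A\cup B$. As in Cordovil and Moreira~\cite{CM}, a \emph{base-cobase} is a basis whose complement is also a basis, that is, a basis of both $M$ and $M^*$. A serial symmetric exchange is thus a sequence of base-cobases, starting at $A$, in which each step replaces one element. In particular, $M$ may always be replaced by $M^*$.

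Sets $X\subseteq A$ and $Y\subseteq B$ are \emph{exchangeable} if $(A\setminus X)\cup Y$ is a base-cobase. They are \emph{serially exchangeable} if this base-cobase can be reached from $A$ in $|X|$ steps. Each of these steps necessarily trades an element of $X$ for an element of $Y$. Elements $a\in A$ and $b\in B$ are \emph{partners} if $A-a+b$ is a base-cobase. These terms are relative to $A$ and $B$ unless other bases are named.

Section~\ref{sec2} treats pairs, and Section~\ref{sec3} proves the three-exchange theorem. Section~\ref{sec4}, which is not needed for that theorem, deals with rank 5.

\section{Exchanging two basis elements}\label{sec2}

Our one tool is the multiple exchange theorem of Brylawski~\cite{Bry}, Greene~\cite{Greene} and Woodall~\cite{Woodall}. It says nothing about intermediate bases. For completeness we recall its standard derivation, in the manner of Woodall.

\begin{thm}\label{thm:multi}
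Every $X\subseteq A$ is exchangeable with some $Y\subseteq B$. In particular, every element of $A$, and likewise every element of $B$, has a partner.
\end{thm}
\begin{proof}
For $Z\subseteq B$, the ranks of $Z$ in $M/(A\setminus X)$ and in $M/X$ add up to
\[
r(Z\cup(A\setminus X))+r(Z\cup X)-|A|\ \ge\ r(Z\cup A)+r(Z)-|A|=|Z|.
\]
By the matroid partition theorem~\cite{EF}, this is the condition for $B$ to split into a set $Y$ independent in $M/(A\setminus X)$ and a set $B\setminus Y$ independent in $M/X$. Then $(A\setminus X)\cup Y$ and its complement are independent, so both are bases.
\end{proof}

\begin{notn}\label{notn}
Given $X\subseteq A$, put
\[
N_1=M/(A\setminus X)\qquad\text{and}\qquad N_2=M^*/(A\setminus X).
\]
These are matroids of rank $|X|$ on $X\cup B$. A set $Z\subseteq X\cup B$ is a \emph{common basis} of $N_1$ and $N_2$ exactly when $(A\setminus X)\cup Z$ is a base-cobase. We write $x\parallel_i y$ if $x$ and $y$ are parallel in $N_i$. Two elements that are parallel in both matroids are called \emph{twins}.
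\end{notn}

So, to exchange $X$ serially is to move from $X$ to a subset of $B$ through common bases, in $|X|$ steps. An element of a common basis is a loop of neither matroid, a fact that will be used without mention.

\begin{lem}\label{lem:cross}
Let $X=\{a,a'\}$ and $Y$ be disjoint common bases of two matroids $N_1,N_2$ of rank 2, and suppose that no common basis meets both $X$ and $Y$.
\begin{enumerate}
\item[(i)] The elements of $Y$ can be named $b,b'$ so that
\[
a\parallel_1 b,\qquad a'\parallel_1 b',\qquad a\parallel_2 b',\qquad a'\parallel_2 b.
\]
\item[(ii)] If $\{c,a'\}$ is a common basis and $c\neq a$ is not a twin of $a$, then $\{c,b\}$ or $\{c,b'\}$ is a common basis.
\end{enumerate}
\end{lem}
\begin{proof}
(i) An element of $Y$ is parallel to each of $a,a'$ in one of the matroids, and it cannot be parallel to both in the same matroid. So it is parallel to one of them in $N_1$ and to the other in $N_2$. Since $Y$ is independent, its two elements make opposite choices.

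(ii) Suppose $c\nparallel_1 a$. As $b\parallel_1 a$, the set $\{c,b\}$ is a basis of $N_1$. As $b\parallel_2 a'$, it is also a basis of $N_2$. If $c\nparallel_2 a$, the same argument applies to $\{c,b'\}$.
\end{proof}

This gives a quick proof of the two-element theorem of \cite{GM,KZ}.

\begin{prop}\label{prop:two}
Every 2-element set $X\subseteq A$ is serially exchangeable with a subset of $B$.
\end{prop}
\begin{proof}
Let $X=\{a,a'\}$, and let $Y\subseteq B$ be exchangeable with $X$. If a common basis $Z$ meets both $X$ and $Y$, use the sequence $X,Z,Y$. Otherwise let $c$ and $c'$ be partners of $a$ and $a'$, so that $\{c,a'\}$ and $\{a,c'\}$ are common bases. If $c$ is not a twin of $a$, then by Lemma~\ref{lem:cross}(ii) we can use $X,\{c,a'\},\{c,y\}$ for some $y\in Y$. The case that $c'$ is not a twin of $a'$ is symmetric. If $c$ is a twin of $a$ and $c'$ is a twin of $a'$, use $X,\{c,a'\},\{c,c'\}$.
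\end{proof}

\section{Three exchanges in succession}\label{sec3}

After a first exchange, Proposition~\ref{prop:two} always supplies two more. The only danger is that one of them takes back the element just given away. This cannot happen if that element is spanned by the elements that stay in place.

\begin{lem}\label{lem:sparse}
Let $a\in A$ and $b\in B$ be partners, and let $X\subseteq A$ have two elements. If $A\setminus X$ spans $b$ in $M$ or in $M^*$, then $a\notin X$, and $X+a$ is serially exchangeable with a subset of $B$, the first step trading $a$ for $b$.
\end{lem}
\begin{proof}
By duality, assume that $A\setminus X$ spans $b$ in $M$. Put $A'=A-a+b$ and $B'=B-b+a$. The circuit $C(b,A)$ contains $a$ and avoids $X$. Hence $a\notin X$, and $A'\setminus X$ spans $a$. By Proposition~\ref{prop:two}, $X$ is serially exchangeable, relative to $A'$ and $B'$, with some $Y\subseteq B'$. Since $(A'\setminus X)\cup Y$ is independent, $a\notin Y$. Thus $Y\subseteq B-b$, as required.
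\end{proof}

We can now prove the main theorem of~\cite{Kotlar}, with a small addition.

\begin{thm}\label{thm:three}
Let $A$ and $B$ be disjoint bases of a matroid of rank at least 3. Then some three elements of $A$ are serially exchangeable with three elements of $B$. Moreover, given any 3-element set $X\subseteq A$, at least two of the three can be taken from $X$.
\end{thm}
\begin{proof}
Let $Y\subseteq B$ be exchangeable with $X$, and form $N_1$ and $N_2$ for $X$.

\emph{Case 1: some $x\in X$ and $y\in Y$ are parallel in $N_1$ or in $N_2$.} Then $A\setminus(X-x)$ spans $y$ in $M$ or in $M^*$. Apply Lemma~\ref{lem:sparse} to the set $X-x$, the element $y$, and any partner of $y$.

\emph{Case 2: there is no such pair.} Let $y\in Y$. In each of $N_1$ and $N_2$, the element $y$ is neither a loop nor parallel to an element of $X$, so $C(y,X)$ contains at least two of the three elements of $X$. Some $f(y)\in X$ therefore lies in both of these circuits, and $X-f(y)+y$ is a common basis. In the same way, for every $x\in X$ there is $g(x)\in Y$ such that $Y-g(x)+x$ is a common basis.

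Of the nine pairs $(x,y)\in X\times Y$, three have $x=f(y)$ and three have $y=g(x)$. Choose a pair of neither kind, and consider the common bases
\[
X,\qquad X-f(y)+y,\qquad Y-g(x)+x,\qquad Y.
\]
The two middle sets both contain $x$ and $y$, so each step replaces one element. Hence $X$ is serially exchangeable with $Y$.
\end{proof}

\begin{rem}\label{rem:four}
The end of Case 2, where a first and a last step are chosen to be disjoint, follows the solution of Gabow's problem in rank 3 given in \cite[Section 2]{KZ}. The solution in rank 4, an ingredient of the proof in~\cite{Kotlar}, is now a consequence: after three steps, a single replacement leads to $B$.
\end{rem}

\section{Matroids of rank 5}\label{sec4}

In this section $r(M)=5$. The following lemma shows that the last two elements never need more than three steps.

\begin{lem}\label{lem:detour}
Let $U\subseteq A$ and $V\subseteq B$ be exchangeable 2-element sets, and suppose that no element of $U$ has a partner in $V$. Form $N_1$ and $N_2$ for $U$. Then there are $u\in U$, $v\in V$ and $c\in B\setminus V$ such that
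\[
U,\qquad \{c,u\},\qquad \{c,v\},\qquad V
\]
are common bases.
\end{lem}
\begin{proof}
By hypothesis no common basis meets both $U$ and $V$, so Lemma~\ref{lem:cross} applies. For $e\in U\cup V$, let $\bar e$ be the other element of the set, $U$ or $V$, that contains $e$. Choose a partner $c(e)$ of $e$, relative to $A$ and $B$ if $e\in U$, and relative to $(A\setminus U)\cup V$ and its complement if $e\in V$. Then $\{c(e),\bar e\}$ is a common basis. It cannot meet both $U$ and $V$, so $c(e)\in B\setminus V$.

Since $|B\setminus V|=3$, two of the four elements $e$ have the same $c=c(e)$. These two are not twins, by Lemma~\ref{lem:cross}(i), so one of them, say $e$, is not a twin of $c$. Lemma~\ref{lem:cross}(ii) gives a common basis $\{c,w\}$ with $w$ in the set, $U$ or $V$, that does not contain $e$. Take $\{u,v\}=\{\bar e,w\}$.
\end{proof}

Kotlar's bound of 6 follows at once. After the three steps of Theorem~\ref{thm:three}, the two remaining pairs are exchangeable relative to the current bases. Two more steps suffice if these pairs contain partners, and three suffice otherwise. With some further work the sixth step can be avoided, which is the result obtained by computer in~\cite{GMOSY}.

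\begin{thm}\label{thm:five}
Any two disjoint bases of a matroid of rank 5 admit a full serial symmetric exchange of length 5.
\end{thm}
\begin{proof}
Suppose that $A$ and $B$ do not. This assumption is symmetric in $A$ and $B$, and it has the following consequence (compare \cite[Proposition 4.1]{KZ}).
\begin{enumerate}
\item[$(*)$] Let $U\subseteq A$ and $V\subseteq B$ be 2-element sets. If $U\cup(B\setminus V)$ can be reached from $A$ in three steps, then $U$ and $V$ are exchangeable, and no element of $U$ has a partner in $V$.
\end{enumerate}
Indeed, the complement of $U\cup(B\setminus V)$ is $(A\setminus U)\cup V$. If $u\in U$ and $v\in V$ were partners, we could continue to $B-v+u$ and then to $B$.

Call a pair $(X,Y)$ of exchangeable 2-element sets \emph{rich} if $X\times Y$ contains at least two pairs of partners. We show that rich pairs do not exist, and deduce that every element has exactly one partner. A colouring argument then gives a contradiction.

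\begin{claim}\label{cl1}
If $(X,Y)$ is rich, then no element of $A\setminus X$ has a partner in $B\setminus Y$.
\end{claim}
The two pairs of partners cover $X$ or cover $Y$. By symmetry, assume that both elements of $Y$ have partners in $X$. Suppose that $a\in A\setminus X$ and $b\in B\setminus Y$ are partners. Put
\[
A'=A-a+b,\quad B'=B-b+a,\quad U=A\setminus(X+a),\quad V=B\setminus(Y+b).
\]
The set $D=(A'\setminus U)\cup V=X\cup(B\setminus Y)$ is a base-cobase. By $(*)$ it cannot be reached from $A$ in three steps, and hence not from $A'$ in two. So Lemma~\ref{lem:detour} applies to $U$ and $V$ relative to $A'$ and $B'$. It gives base-cobases
\[
D_1=X\cup\{b,c,u\}\quad\text{and}\quad D_2=X\cup\{b,c,v\},
\]
where $u\in U$, $v\in V$ and $c\in Y+a$. If $c=a$, then $A,D_1,D_2,D$ reaches $D$ in three steps, which was excluded. If $c\in Y$, then $A,A',D_1,D_2$ takes three steps and leaves both $X$ and the element of $Y-c$ unexchanged. That element has a partner in $X$, contrary to $(*)$.

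\begin{claim}\label{cl2}
If the elements of $X=\{a,a'\}\subseteq A$ have a common partner $c$, then $(X,Y)$ is rich for some $Y$.
\end{claim}
Take $Y$ exchangeable with $X$, and form $N_1$ and $N_2$ for $X$. If $(X,Y)$ is not rich, some $b\in Y$ has no partner in $X$. As in Lemma~\ref{lem:cross}(i), $b$ is parallel to one of $a,a'$ in $N_1$ and to the other in $N_2$. Since $\{a,c\}$ and $\{a',c\}$ are common bases, so is $\{b,c\}$. Thus $(X,\{b,c\})$ is rich.

\begin{claim}\label{cl3}
There is no rich pair.
\end{claim}
Suppose that $(X,Y)$ is rich. By Claim~\ref{cl1}, the three elements of $A\setminus X$ have their partners in $Y$, so two of them share a partner. Claim~\ref{cl2} gives a rich pair $(X',Y')$ with $X'\cap X=\emptyset$. Take $b\in B\setminus(Y\cup Y')$. By Claim~\ref{cl1}, a partner of $b$ lies in both $X$ and $X'$, which is impossible.

\medskip
By Claims~\ref{cl2} and~\ref{cl3}, no two elements of $A$ share a partner. We may therefore write $A=\{a_1,\dots,a_5\}$ and $B=\{b_1,\dots,b_5\}$, where $b_i$ is the only partner of $a_i$. Put $M_1=M$ and $M_2=M^*$.

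\begin{claim}\label{cl4}
For $i\ne j$ there is exactly one $t\in\{1,2\}$ such that $A-a_i$ spans $b_j$ in $M_t$, and interchanging $i$ and $j$ does not change $t$.
\end{claim}
Form $N_1$ and $N_2$ for $\{a_i,a_j\}$. The sets $\{b_i,a_j\}$ and $\{a_i,b_j\}$ are common bases, while $\{b_i,b_j\}$ is not, by Claim~\ref{cl3}. So $b_i\parallel_s b_j$ for some $s$, and $\{b_j,a_j\}$ and $\{a_i,b_i\}$ are bases of $N_s$. This means that $A-a_i+b_j$ and $A-a_j+b_i$ are bases of $M_s$. Neither is a base-cobase, so both are dependent in $M_{3-s}$. The claim holds with $t=3-s$.

\medskip
Call this $t$ the \emph{colour} of the unordered pair $ij$.

\begin{claim}\label{cl5}
Let $\{i,j,k,l,m\}=\{1,\dots,5\}$, and let $ij$ and $ik$ both have colour $t$. Then $mj$ and $mk$ have different colours, and at least one of $il$, $im$ has colour $t$.
\end{claim}
In $M_t$, the circuit $C(b_i,A)$ avoids $a_j$ and $a_k$. By Lemma~\ref{lem:sparse}, $\{a_i,a_j,a_k\}$ can be exchanged serially, starting with the trade of $a_i$ for $b_i$. By $(*)$, the two elements of $B$ left over are not $b_l$ or $b_m$. So they are $b_j$ and $b_k$, and $(A\setminus\{a_l,a_m\})\cup\{b_j,b_k\}$ is a base-cobase. If $mj$ and $mk$ had the same colour $s$, this set would be spanned by $A-a_m$ in $M_s$, which is impossible.

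The second step trades one of $a_j,a_k$ for one of $b_l,b_m$, say $a_j$ for $b_l$. It produces the base-cobase $(A\setminus\{a_i,a_j\})\cup\{b_i,b_l\}$. In $M_t$ the set $A-a_j$ spans $b_i$, so it does not span $b_l$. Hence $jl$ has colour $3-t$. If $il$ also had colour $3-t$, then $A\setminus\{a_i,a_j\}$ would span $b_l$ in $M_{3-t}$, again impossible. So $il$ has colour $t$, and the claim is proved.

\medskip
Two of the pairs $12,13,14,15$ have the same colour. By the second part of Claim~\ref{cl5}, three of them do, say $12$, $13$ and $14$. By the first part, $52$, $53$ and $54$ have pairwise different colours. There are only two colours, so this is a contradiction.
\end{proof}

\begin{rem}
If $A$ and $B$ intersect, contract $A\cap B$. Theorem~\ref{thm:three} then applies whenever $|A\setminus B|\ge3$. Proposition~\ref{prop:two}, Remark~\ref{rem:four} and Theorem~\ref{thm:five} give a full serial symmetric exchange of length $|A\setminus B|$ whenever $|A\setminus B|\le5$, and in particular for any two bases in rank 5.
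\end{rem}

\end{document}
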